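# Short Proofs for Aperiodic String Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dartois, Jecker and Reynier gave aperiodicity-preserving translations between deterministic two-way transducers (2DFT), copyless streaming string transducers (SST) and bounded SST. They deduced that aperiodic copyless SST and aperiodic bounded SST both capture the first-order definable string functions. We give a shorter proof of these results, with equal or better size bounds. It needs no substitution monoid, no analysis of the order in which runs merge, and no subset construction over a monoid. The three translations are proved from the definitions.

## 1 Introduction

The regular functions on words can be described by MSO transductions, by 2DFT [9], by copyless SST [1], and by SST that make boundedly many copies [2]. For languages, first-order logic corresponds to aperiodic automata [12, 13]. The same is true of functions: FO transductions correspond to aperiodic 2DFT [3] and to aperiodic 1-bounded SST [10].

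The copyless and $k$-bounded cases were left open in [10]. Dartois, Jecker and Reynier [7] settled them with three translations that preserve aperiodicity. Their proof refines the flow monoid of an SST so that it records the order of variables. It also maintains forests of merging runs, studies the order of the merges, and invokes a composition theorem from [3]. Later work gives a polynomial translation from copyless SST to 2DFT [5] and variants of the other translations [4, 6, 8], but is not concerned with aperiodicity.

We reprove the three translations with the bounds below. The given machine has $n$ states and, if it is an SST, $m$ variables and a flow monoid of size $N$. Note that $(j+1)!\le 2j^j$. Comparisons refer to the arXiv version of [7].

| Translation | In [7] | Here |
|---|---|---|
| 1-bounded SST to 2DFT | $O(m2^{m2^m}n^n)$ states | $O(m\,(2^m+1)!\,(n+1)!)$ states, and extends to all $k$ |
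| copyless SST to 2DFT | $O(mn^n)$ states | $O(m\,(n+1)!)$ states |
| 2DFT to copyless SST | $O((2n)^{2n})$ states, $2n-1$ variables | the same |
| $k$-bounded to 1-bounded SST | $n2^N$ states, $mkN$ variables | $n$ states, $mk\min(N,(k+1)^m)$ variables |

Three observations shorten the proof.

- If the copies of each variable are numbered from left to right, a loop cannot permute them. This follows from the trace of the flow matrix, and it replaces the refined monoid.
- To prove a two-way machine aperiodic, it suffices to examine its unbounded runs on periodic tapes.
- If each piece of output of a 2DFT is stored under the set of runs that produce it, the flow of variables is read directly from the transition monoid of the 2DFT.

Several ingredients are borrowed. Counting the copies that a suffix will need appears in [7, 8, 4]. The depth-first walk is that of [10, 7]. The construction in Lemma 3 is due to Hopcroft and Ullman [11], and its compatibility with aperiodicity is proved in [3]. Section 5 uses Shepherdson's tables [14], and its sets of states correspond to the vertices of the forests of [7].

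## 2 Definitions

### 2.1 Words and Transducers

Let $A$ and $B$ be the input and output alphabets.

**Two-way transducers.** A 2DFT has a finite set $Q$ of states, an initial state $q_0$, final states, and a partial transition function
$$Q\times(A\cup\{\vdash,\dashv\})\rightharpoonup B^*\times Q\times\{-1,0,+1\}.$$
On input $u$ it works on the tape ${\vdash}u{\dashv}$. It starts on $\vdash$ in state $q_0$ and accepts as soon as it is on $\dashv$ in a final state. Its result is the concatenation of the words produced by its transitions. A *configuration* consists of a state and a cell.

**Streaming string transducers.** An SST is a deterministic, possibly incomplete, one-way automaton with a finite set $\mathcal X$ of variables, initially empty. Each transition $t$ carries an update $\sigma_t:\mathcal X\to(\mathcal X\cup B)^*$, which gives the new values in terms of the old ones. Each final state $q$ carries an output word $F(q)\in(\mathcal X\cup B)^*$.

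A run $r=t_1\cdots t_j$, from any state, induces $\sigma_r=\sigma_{t_1}\circ\cdots\circ\sigma_{t_j}$. The entry $M_r[X,Y]$ of its *flow matrix* counts the occurrences of $X$ in $\sigma_r(Y)$, so $M_{rs}=M_rM_s$. The vector $f_q$ counts the occurrences of each variable in $F(q)$.

The SST is *$k$-bounded* if all entries of every $M_r$, and of $M_rf_q$ when $r$ ends in a final state $q$, are at most $k$. It is *bounded* if this holds for some $k$. It is *copyless* if each variable occurs at most once in total in each update, and at most once in each output word. A copyless SST is 1-bounded.

We allow the set of variables to depend on the state. To return to the definition, number the variables of each state and reset the unused numbers to $\epsilon$. This only pads the flow matrices with zeros.

*Remark 1.* The definitions in [7] are *lax*: they put no condition on output words, although the proofs there rely on one. Size bounds must depend on the output words somehow. Indeed, one state and one variable compute $a^j\mapsto(a^jb)^\ell$, whereas a 2DFT must cross a long input $\ell$ times.

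For expressiveness the choice does not matter. A lax $k$-bounded SST with at most $\ell\ge1$ variable occurrences per output word is $k\ell$-bounded in our sense, and the SST built in our theorems meet the stricter conditions. Remarks 2 and 3 give the sizes under the lax definition.

### 2.2 Transition Monoids

For a 2DFT, the *behaviour* of a nonempty word $u$ records, for each state and each end of $u$, the side and state in which the run started there leaves $u$, if it does. For an SST, it records the target and flow matrix of the run on $u$ from each state, if that run exists. For a one-way automaton it records only the target. Words modulo equal behaviour form the transition monoid, called the *flow monoid* for an SST. It is finite for 2DFT and for bounded SST.

A machine is *aperiodic on $u$* if the behaviour of $u^j$ is eventually constant. It is *aperiodic* if this holds for all nonempty $u$. For finite monoids this is the usual notion.

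A *loop* is a nonempty run that ends in its starting state. In an aperiodic automaton, a run on a large power of $u$ is a fixed run followed by repetitions of a loop on $u$. Hence:

> $(*)$ A bounded SST is aperiodic if and only if its automaton is aperiodic and $M_r^j$ is eventually constant for every loop $r$.

We use one external theorem, which [7] also takes as known. It serves only to identify the resulting class with first-order logic.

**Theorem 1 ([3]).** *A function on words is realized by an FO transduction, over the signature with order, if and only if it is realized by an aperiodic 2DFT.*

## 3 Numbered Copies

Fix a $k$-bounded SST $T$ with $m$ variables and a flow monoid of size $N$. The *demands* at a state $q$ are the vectors in
$$D_q=\{M_rf_{q'} : r \text{ is a run from } q \text{ to a final state } q'\}.$$
A demand says how often each current value will be used in the output. We have $D_q\subseteq\{0,\dots,k\}^{\mathcal X}$ and $|D_q|\le N$. If $t$ leads from $q$ to $q'$ and $c\in D_{q'}$, then $M_tc\in D_q$. The sets $D_q$ are computed by closing the vectors $f_q$ under this rule.

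The *copies* of $c$ are the pairs $(X,i)$ with $1\le i\le c(X)$. For $t$ and $c$ as above, write down $\sigma_t(Y)$ once for each copy $(Y,j)$ of $c$, in lexicographic order. Number the occurrences of each variable from left to right through the whole list. Let $\sigma_{t,c}(Y,j)$ be the numbered word written for $(Y,j)$. It is a word over $B$ and the copies of $M_tc$. In the same way, numbering $F(q)$ gives a word over $B$ and the copies of $f_q$.

Extend this to runs by $\sigma_{rs,c}=\sigma_{r,M_sc}\circ\sigma_{s,c}$. The following facts hold for transitions and are preserved by composition.

- **(C1)** Erasing the numbers in $\sigma_{r,c}(Y,j)$ gives $\sigma_r(Y)$.
- **(C2)** Each copy of $M_rc$ occurs exactly once in total in $\sigma_{r,c}$.
- **(C3)** The number that a fixed occurrence in $\sigma_r(Y)$ receives in $\sigma_{r,c}(Y,j)$ increases with $j$.

**Lemma 1.** *Let $T$ be aperiodic, let $r$ be a loop at $q$, and let $c\in D_q$ satisfy $M_rc=c$. Let $\varphi$ send each copy $x$ of $c$ to the copy $y$ such that $x$ occurs in $\sigma_{r,c}(y)$. Then every cycle of $\varphi$ is a fixed point.*

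*Proof.* Consider the multigraph with one edge from $X$ to $Y$ for each occurrence of $X$ in $\sigma_r(Y)$. Its adjacency matrix $M_r$ has eventually constant powers, so its eigenvalues are $0$ or $1$. Hence $\operatorname{tr}M_r^d=\operatorname{tr}M_r$ for all $d\ge1$. The left side counts closed walks of length $d$. The right side counts self-loops, and each self-loop gives one such walk by repetition. So every closed walk repeats a single self-loop.

By (C1), a cycle of $\varphi$ projects to a closed walk. It therefore consists of copies of one variable $X$, all arising from the same occurrence of $X$ in $\sigma_r(X)$. By (C3), $\varphi$ is increasing on this cycle, and an increasing permutation of a finite chain is the identity. ∎

## 4 From Bounded SST to 2DFT

As in [7], we evaluate the variables depth first on an annotated tape and then remove the annotations. Numbered copies let us treat all $k$ at once.

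Let $u^{\mathbb Z}$ be the bi-infinite repetition of a nonempty word $u$. A run on it is *unbounded* if it visits infinitely many cells. A 2DFT is *steady on $u$* if every unbounded run on $u^{\mathbb Z}$ is in the same state on two cells exactly $|u|$ apart.

**Lemma 2.** *A 2DFT that is steady on $u$ is aperiodic on $u$.*

*Proof.* By symmetry, consider a run entering $u^j$ from the left. Follow it on $u^{\mathbb Z}$ instead, starting on cell $1$. If it visits cell $0$ or is bounded, its outcome on $u^j$ is the same for all large $j$.

Otherwise, take the two configurations given by steadiness. By determinism, the run repeats the segment between them forever, shifted each time by $|u|$, necessarily to the right. For large $j$, its first visits to cells $j|u|+1$ and $(j+1)|u|+1$ are thus in the same state. These are its outcomes on $u^j$ and $u^{j+1}$. ∎

Let $\mathcal A$ be a deterministic left-to-right automaton with $n$ states. We assume that it also reads the left endmarker, with a result independent of its current state. It *annotates* a tape by labelling every other cell with its state before reading that cell. Likewise, a loop of $\mathcal A$ on $u$ annotates $u$.

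**Lemma 3.** *Let $\mathcal B$ be a 2DFT with $s$ states on annotated tapes. One can construct a 2DFT $\mathcal C$ with $O(s\,(n+1)!)$ states that simulates $\mathcal B$ on plain tapes, blocking if it needs an undefined label. If $\mathcal A$ is aperiodic on $u$, and $\mathcal B$ is steady on every annotation of $u$ by a loop, then $\mathcal C$ is steady on $u$.*

*The mirror statement holds for right-to-left automata and transducers that start on the right endmarker.*

*Proof.* Let $a_i$ and $q_i$ be the letter and label of cell $i$. In its *main* states, $\mathcal C$ holds the state of $\mathcal B$ and the current label, which is arbitrary on the left endmarker. Only a move from cell $i$ to a cell $i-1\ge1$ needs work.

Call $p$ a *candidate* if $p\cdot a_{i-1}=q_i$. For $j<i$ and each candidate $p$, consider the set of states on cell $j$ that lead to $p$ on cell $i-1$. Let $P_j$ be the family of those sets that are nonempty. Its members are disjoint, and $P_{j-1}$ consists of their nonempty preimages under $a_{j-1}$.

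The machine *searches* leftwards, updating $P_j$, until one member is left. It blocks if none is left. The set belonging to $q_{i-1}$ never becomes empty, and it is the only one left on the endmarker. So the search stops, and the surviving candidate is $q_{i-1}$.

If it stops at $j=i-1$, we are done. Otherwise $\mathcal C$ picks a state in the member of $P_{j+1}$ whose preimage survived, and a state in another member. It *returns* rightwards from cell $j+1$, updating both. The first letter that merges them is $a_{i-1}$, and on that cell the first state has become $q_{i-1}$. There are at most $(n+1)!$ families of disjoint nonempty sets of states, which gives the size bound.

Now assume the hypotheses on $u$. On the tape $u^{\mathbb Z}$, consider the graph with edges $(q,i)\to(q\cdot a_i,i+1)$. Each loop of $\mathcal A$ on $u$ traces a bi-infinite path, which we call a *rail*. By aperiodicity, every path longer than some constant ends on a rail. So the nodes off the rails form finite trees.

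Take an unbounded run of $\mathcal C$. Suppose it ends in an infinite search or an infinite return. At intervals of $|u|$ cells, it then holds the preimages of a fixed family, or the images of a fixed pair, under $u^j$. These are eventually constant, as required.

Otherwise the run has infinitely many main configurations, all distinct since it is unbounded. Each determines a node, and consecutive nodes are equal or adjacent. They cannot stay in a finite tree, so one lies on a rail. All later ones lie on the same rail, because the candidate on the rail survives every search.

From then on, $\mathcal C$ simulates an unbounded run of $\mathcal B$ on the periodic tape annotated by that rail. This run is in the same state on two cells $|u|$ apart. These cells have the same label, so $\mathcal C$ is also in the same state on them. ∎

**Theorem 2.** *Let $T$ be a $k$-bounded SST with $n$ states and $m$ variables, and let $d=(k+1)^m$. One can construct an equivalent 2DFT with $O(km\,(d+1)!\,(n+1)!)$ states. If $T$ is copyless, $O(m\,(n+1)!)$ states suffice.*

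*Proof.* We annotate the tape twice. First, the automaton $\mathcal A$ of $T$ makes each input cell $i$ display its transition $t_i$, and makes $\dashv$ display the last state $q$.

Second, a right-to-left automaton $\mathcal D$ with at most $d$ states computes demands. On $\dashv$ it goes to $f_q$, provided $q$ is final. On a transition $t$ with target $q'$ it goes from $c$ to $M_tc$, provided $c\in D_{q'}$.

A cell $i$ with label $c_i$ now displays the update $\tau_i=\sigma_{t_i,c_i}$. We view it as an update of $\mathcal Y=\mathcal X\times\{1,\dots,k\}$, sending pairs that are not copies of $c_i$ to $\epsilon$. The update on $\vdash$ sends everything to $\epsilon$. The update on $\dashv$, defined when $q$ is final, assigns the numbered word $F(q)$ to a new variable $\mathit{out}$.

If $T$ is copyless, we omit $\mathcal D$ and the numbering, and take $\mathcal Y=\mathcal X$ and $\tau_i=\sigma_{t_i}$. In both cases no variable occurs twice in $\tau_i$, and performing the updates in order leaves the result of $T$ in $\mathit{out}$.

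A 2DFT $\mathcal W$ evaluates these updates. It has states $y^\downarrow$ and $y^\uparrow$ for each variable $y$, and acts as follows on cell $i$.

- In state $y^\downarrow$, it reads $\tau_i(y)$ from the beginning.
- In state $x^\uparrow$, it finds the unique $y$ such that $x$ occurs in $\tau_i(y)$, and resumes just after that occurrence.

In both cases it prints the letters up to the next variable $z$ and moves left in state $z^\downarrow$. If no variable remains, it prints the remaining letters and moves right in state $y^\uparrow$; for $y=\mathit{out}$ it accepts instead. It blocks when no rule applies.

By induction on $i$, when started on cell $i$ in state $y^\downarrow$, it prints the value of $y$ after $\tau_i$ and reaches cell $i+1$ in state $y^\uparrow$. So, started on $\dashv$ in state $\mathit{out}^\downarrow$, it computes the result of $T$.

Remove the annotation by $\mathcal D$ with the mirror of Lemma 3. Add an initial state that sweeps from $\vdash$ to $\dashv$. Then remove the annotation by $\mathcal A$ with Lemma 3. ∎

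**Theorem 3.** *If $T$ is aperiodic, so is the 2DFT of Theorem 2.*

*Proof.* Fix a nonempty word $u$. The automaton $\mathcal A$ is aperiodic on $u$. For each loop $r$ on $u$ at a state $q$, the automaton $\mathcal D$ is aperiodic on $r$, since $r^j$ sends $c\in D_q$ to $M_r^jc$. The sweeping state does not affect steadiness. By Lemmas 2 and 3, it remains to show that $\mathcal W$ is steady on $r$ annotated from a demand $c$ with $M_rc=c$.

Let $\varphi$ be as in Lemma 1. In the copyless case, let $\varphi(X)=Y$ when $X$ occurs in $\sigma_r(Y)$. Its cycles are again fixed points, because $M_r^j$ is eventually constant.

On the periodic tape, make $(x,i-1)$ a child of $(y,i)$ when $x$ occurs in $\tau_i(y)$. Then $\mathcal W$ traverses this forest depth first. Consider an unbounded run. If it enters a node and never finishes it, the same holds for a child of that node, and so on along an infinite descending branch. Otherwise it finishes a node, then its parent, and so on along an infinite ascending branch.

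Look at this branch at the end of each repetition of $r$. Consecutive variables are related by $\varphi$. Some variable repeats, so it lies on a cycle and is a fixed point. The run is therefore in the same state, $y^\downarrow$ or $y^\uparrow$, on two cells $|u|$ apart. ∎

*Remark 2.* Under the lax definition, cut each output word into $\ell$ pieces with at most one variable occurrence each. Apply Theorem 2 to each piece and run the resulting machines in turn. This multiplies the size by $\ell$. Control passes between the machines only on endmarkers, so aperiodicity is preserved.

## 5 From 2DFT to Copyless SST

In [7], variables are attached to a forest that is extended and reduced at each letter. We define them directly, as sets of runs, so that their flow has a closed formula.

Let $T$ be a 2DFT with $n$ states. We let it accept by stepping off the right end of the tape. A *prefix* $x$ is a nonempty initial segment of a tape. Its *entries* are the states and an extra symbol $\iota$. The run of a state $p$ starts in $p$ on the last cell of $x$, and the run of $\iota$ starts in $q_0$ on $\vdash$. Both are followed until they leave $x$.

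An entry is *live* if its run leaves $x$, except that a state with the same exit state as $\iota$ is not live. The *table* $\beta_x$ maps each live entry to its exit state.

For nonempty $y$, a run on $xy$ alternates between steps in $y$ and runs of entries of $x$, which it *calls*. A live run calls only live entries. Indeed, a call to a state with the same exit as $\iota$ leads into the run of $\iota$. The caller then has the same outcome as $\iota$ or, if it is $\iota$ itself, loops. Consequently, $\beta_{xy}$ and the calls made by live runs depend only on $\beta_x$ and the behaviour of $y$. So does the map
$$\varphi_{x,y}(S)=\{\text{live entries of } xy \text{ whose run calls a member of } S\},$$
defined on all sets $S$ of entries. By definition,
$$\varphi_{x,yz}=\varphi_{xy,z}\circ\varphi_{x,y}.\tag{1}$$

The *owner set* of a configuration of $x$ is the set of live entries whose run visits it. Let $L_x$ be the family of nonempty owner sets. A configuration with owner set $S$ in $x$ has owner set $\varphi_{x,y}(S)$ in $xy$. Hence
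$$L_{xy}=\bigl(\varphi_{x,y}(L_x)\cup K_{x,y}\bigr)\setminus\{\emptyset\},\tag{2}$$
where $K_{x,y}$ is the family of owner sets of the configurations in $y$. This family depends only on $\beta_x$ and $y$.

Runs that meet continue together, so owner sets can only grow along a live run. In particular, any two members of $L_x$ are nested or disjoint.

**Theorem 4.** *From a 2DFT with $n$ states, one can construct an equivalent copyless SST with $O((2n)^{2n})$ states and $2n-1$ variables.*

*Proof.* After a prefix $x$, the SST is in state $(\beta_x,L_x)$ and has a variable $X_S$ for each $S\in L_x$. The configurations with owner set $S$ form a segment common to the runs of all members of $S$. The invariant is that $X_S$ holds the output of this segment. The output of a live entry $e$ is then the concatenation of the $X_S$ with $e\in S$, in increasing order of $S$.

On a letter $a$, the new state is determined by the old one, using (2). To update $X_{S'}$, pick $e\in S'$ and write out its run on $xa$. Write each step on the new cell as its output, and each call as the concatenation of variables just described. Keep only the steps with owner set $S'$ and the variables $X_S$ with $\varphi_{x,a}(S)=S'$.

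This restores the invariant and depends only on the old state and $a$. A live run never repeats a configuration, so:

> (3) The variable $X_S$ occurs once in the update of $X_{\varphi_{x,a}(S)}$ if $\varphi_{x,a}(S)\ne\emptyset$, and occurs nowhere else.

The updates are thus copyless. The state is final if $\iota$ is live on $x{\dashv}$. Its run is then owned by $\iota$ alone, and the output word is the update of $X_{\{\iota\}}$ for the letter $\dashv$. The values for $x={\vdash}$ are constants. As initial state, we add a duplicate of $(\beta_\vdash,L_\vdash)$ without variables, substituting these constants in its updates and output.

It remains to count. At most $n$ entries are live: if $\iota$ is live, the state from which it takes its last step is not. A nested-or-disjoint family of nonempty sets on $j+1$ points is determined by the following data:

- its nonempty traces on the first $j$ points;
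- the smallest nonempty trace $R$ of a member containing the last point, if there is one;
- whether $R$ is a member, and whether the singleton of the last point is a member.

The family has at most two more members than its family of traces. By induction, such a family on $n$ points has at most $2n-1$ members, and there are at most $8^nn!$ such families. There are at most $(n+1)^{n+1}$ tables. Stirling's formula and $8/\mathrm e<4$ give the bound on states. ∎

**Theorem 5.** *If the 2DFT is aperiodic, so is the SST of Theorem 4.*

*Proof.* Fix a state $(\beta_x,L_x)$ and a nonempty word $y\in A^*$. Choose $h\ge1$ such that all $y^j$ with $j\ge h$ have the same behaviour. Then $\beta_{xy^j}$ and $\varphi_{x,y^j}$ do not depend on $j\ge h$.

Put $z=xy^h$. The map $\varphi=\varphi_{z,y}$ and the family $K=K_{z,y}$ are unchanged when $z$ is replaced by $zy^i$. By (1), $\varphi^i=\varphi_{z,y^i}$, which is eventually constant. By (2), $L_{zy^i}$ consists of the nonempty sets in
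$$\varphi^i(L_z)\cup K\cup\varphi(K)\cup\dots\cup\varphi^{i-1}(K),$$
so it is eventually constant too.

Thus the state reached on $y^j$ is eventually constant. By (1) and (3), the flow matrix is the graph of $\varphi_{x,y^j}$ between $L_x$ and $L_{xy^j}$, which is also eventually constant. From the added initial state, the targets are those for $x={\vdash}$ and the matrices are zero. ∎

**Corollary 1.** *For a function on words and any $k\ge1$, the following are equivalent:*

1. *it is realized by an FO transduction;*
2. *it is realized by an aperiodic 2DFT;*
3. *it is realized by an aperiodic copyless SST;*
4. *it is realized by an aperiodic $k$-bounded SST;*
5. *it is realized by an SST whose flow monoid is finite and aperiodic.*

*Proof.* Theorem 1 gives $1\Leftrightarrow2$, and Theorems 4 and 5 give $2\Rightarrow3$. The implications $3\Rightarrow4\Rightarrow5$ are immediate. An SST with finite flow monoid is bounded, so Theorems 2 and 3 give $5\Rightarrow2$. ∎

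## 6 From $k$-bounded to 1-bounded SST

Corollary 1 already contains this translation, but a direct one is smaller. The construction of [7] stores a set of monoid elements in its state. With numbered copies, the automaton can be left unchanged.

**Theorem 6.** *Let $T$ be a $k$-bounded SST with $n$ states, $m$ variables and a flow monoid of size $N$. One can construct an equivalent 1-bounded SST with $n$ states and at most $mk\min(N,(k+1)^m)$ variables.*

*Proof.* At state $q$, take a variable $(c,x)$ for each $c\in D_q$ and each copy $x$ of $c$. There are at most $mk|D_q|$ of them. On a transition $t$, update $(c,y)$ to $\sigma_{t,c}(y)$, with each copy $x$ replaced by $(M_tc,x)$. The output word is the numbered word $F(q)$, with each $x$ replaced by $(f_q,x)$.

Along a run $r$, the variable $(c,y)$ receives $\sigma_{r,c}(y)$, tagged with $M_rc$. By (C1), the variable $(c,(X,i))$ always holds the value of $X$, so the machines are equivalent. By (C2), the new machine is 1-bounded. ∎

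**Theorem 7.** *If $T$ is aperiodic, so is the SST of Theorem 6.*

*Proof.* By $(*)$, it suffices to consider a loop $r$ at a state $q$. Choose $h\ge1$ with $M_r^{h+1}=M_r^h$. For $c\in D_q$, put $c'=M_r^hc$. Then $M_rc'=c'$ and
$$\sigma_{r^{h+j},c}=(\sigma_{r,c'})^j\circ\sigma_{r^h,c}.$$
The matrix of $(\sigma_{r,c'})^j$ is the graph of $\varphi^j$, for the map $\varphi$ of Lemma 1. It is eventually constant, since all cycles of $\varphi$ are fixed points. Hence every column of the new flow matrix of $r^j$ is eventually constant. ∎

*Remark 3.* Under the lax definition, let $D_q$ be the set of columns of the matrices $M_r$, for runs $r$ from $q$. In the output words, replace each $Y$ by the only copy of the unit vector of $Y$. The same proofs give a lax 1-bounded SST with $n$ states and at most $mk\min(mN,(k+1)^m)$ variables, whatever the output words are.

## 7 Perspectives

In Section 5, the family $L_x$ is stored only to save variables. One can instead keep a variable for every nonempty set of entries, empty outside $L_x$, and retain only its first occurrence in an update. Property (3) still holds, and the state is just the table. Nonempty words with the same behaviour in the 2DFT then have the same behaviour in the SST. This variant therefore preserves every semigroup identity, which bears on the question in [7] about varieties other than the aperiodic one.

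The factorials in Theorem 2 come only from Lemma 3. It would be interesting to know whether steadiness also gives a short proof that the polynomial construction of [5] preserves aperiodicity.
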